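# Random Geometric Graphs of Growing Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse random geometric graphs with $N$ vertices in the box $[0,1]^d$ when $N$ and $d$ grow together, and determine the critical connectivity for every relative rate of growth. The random graph law, with critical connectivity 1, holds if and only if $t=dN^{-1/d}\to0$. For finite $t$ the critical connectivity is $\exp(-t/(\pi\sqrt e))$. In higher dimensions it diverges at an explicit rate, reaching $N^{1/7+o(1)}$ when $d\gg\log N$. In that regime the largest cluster at any fixed connectivity has $N^{2\sqrt{42}-12+o(1)}$ vertices. Consequences for graph bi-partitioning are noted.

## 1 Introduction

Many networks are built by joining objects that lie close together in a space with many coordinates. The simplest model is the random geometric graph (RGG) [1, 2], in which $N$ uniform points of a box are joined whenever they are within a given distance. Its basic parameter is the connectivity $\alpha$, the mean degree, and a macroscopic cluster appears at a critical value $\alpha_c$.

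Dall and Christensen [3] measured $\alpha_c$ for $2\le d\le8$ and fitted a power law tending to the random graph value 1. They found that the estimate depends little on the boundary conditions in large systems, although their curves for open boundaries became harder to read as $d$ increased. The limit $\alpha_c\to1$ is a theorem of Penrose [4]. Dickson and Heydenreich [5] showed that the approach is in fact exponential, and derived the first terms of the expansion. These statements let $N\to\infty$ before $d\to\infty$.

The opposite order was studied by Erba et al. [6] and by Baker and Dettmann [7]. They showed that a fixed number of points in a box of infinite dimension do not form a standard random graph. Joint limits have been considered for edge counts [8], for sparse graphs on the torus with the maximum norm [9], and for detecting geometry on the sphere [10]. We know of no result on the percolation transition in the box in a joint limit.

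In this paper we locate that transition for all sequences $d=d(N)\to\infty$. We extend the law $\alpha_c\to1$ from the iterated limit to its exact range of validity, which ends near $d=\log N/\log\log N$, and we find what replaces it beyond that point.

The paper is arranged as follows. Sections 2 and 3 collect what we need about random graphs and RGGs. Section 4 gives the results. Section 5 constructs the paths on which they depend, and Section 6 is a summary. Two calculations are left to the appendices.

## 2 Random Graphs

In a standard random graph of connectivity $\alpha$, the largest cluster holds a fraction $G(\alpha)$ of the vertices, where $G$ is the largest root of $G=1-e^{-\alpha G}$ [11]. This is the survival probability of a Poisson branching process, and it is positive exactly when $\alpha>1$.

We need the branching process that Bollobás, Janson and Riordan [12] use for graphs with unequal vertices. Let $\mu$ be a probability measure, $\nu=N\mu$, and $A(x,y)\ge0$ a bounded, symmetric, irreducible kernel. Kernels act and are composed with respect to $\nu$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\nu)$. A particle at $x$ has a Poisson process of children with intensity $A(x,y)\nu(dy)$. The survival probability $\theta(x)$ is the largest solution of

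$$\theta=1-e^{-A\theta},\tag{1}$$

and is the decreasing limit of the iterates starting from 1. It vanishes identically if $\|A\|\le1$ and is positive otherwise [12]. Put

$$v=A\theta=-\log(1-\theta),\qquad \bar\theta=\int\theta\,d\mu .$$

Integrating $2h(x)h(y)\le h(x)^2\theta(y)/\theta(x)+h(y)^2\theta(x)/\theta(y)$ against $A$ gives

$$\langle h,Ah\rangle\le\int h^2\,\frac v\theta\,d\nu,\qquad\text{where}\qquad \frac1{1-\theta/2}\le\frac v\theta\le1+v\le\frac1{1-\theta}.\tag{2}$$

When $\theta\equiv0$ this remains true with $v/\theta$ read as 1.

Large finite trees are rare, uniformly in the kernel.

**Lemma 1.** *If the root has law $\mu$, the total progeny $\tau$ satisfies $P(M\le\tau<\infty)\le3/\sqrt M$.*

*Proof.* Let $u(x)=E_x[1-e^{-\tau/M};\,\tau<\infty]$. The branching property gives

$$\frac1M+Au=-\log\Big(1-\frac u{1-\theta}\Big)\ge\frac u{1-\theta}+\frac{u^2}2 .$$

Multiply by $u$, integrate and use (2). This gives $\int u^3d\mu\le(2/M)\int u\,d\mu$, so $\int u\,d\mu\le\sqrt{2/M}$ by Jensen's inequality. The probability in question is at most $(1-e^{-1})^{-1}\int u\,d\mu$. ∎

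## 3 Random Geometric Graphs

From now on $\mu$ is the uniform measure on $Q=[0,1]^d$, and the $N$ vertices are independent samples from it. We write $x\sim y$, and $A(x,y)=1$, when the Euclidean distance is at most $R$. Otherwise $A(x,y)=0$. The boundaries are open. The size of the largest cluster is denoted by $L$.

All limits are taken as $N\to\infty$ with $d\to\infty$, and random quantities converge in probability. "Whp" means with probability tending to one.

The expected degree at $x$ is $w(x)=A1(x)$, and the connectivity is $\alpha=\int w\,d\mu$, an increasing function of $R$. (As usual we identify $N-1$ with $N$.) We also use

$$\lambda=NV_{ex},\qquad \sigma=R/\sqrt d,\qquad t=dN^{-1/d},$$

where the excluded volume $V_{ex}$ is the volume of a ball of radius $R$. Always $w\le\lambda$. In fixed dimension $\alpha$ and $\lambda$ agree as $N\to\infty$, but here they must be kept apart.

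For the rest of this section assume

$$d=o(\log N),\qquad|\log\lambda|=o(d).\tag{3}$$

Stirling's formula then gives $\sigma\to0$ and $\sigma d=(1+o(1))\,t/\sqrt{2\pi e}$. With $\Phi$ the standard normal distribution function, put

$$b_0=\sqrt{\frac2{\pi e}}\int_0^\infty(1-\Phi(u))\,du=\frac1{\pi\sqrt e},\qquad b_1=-\sqrt{\frac2{\pi e}}\int_0^\infty\log\Phi(u)\,du>b_0 .$$

Appendix A proves the following.

**Lemma 2.** *Under (3), $\log(\alpha/\lambda)=-(b_0+o(1))t+o(1)$. If also $t\to\infty$, then $\log(w(x)/\lambda)=-(b_1+o(1))t$ outside a set of volume $o(1)$.*

Thus the walls cost a typical vertex more than they cost the average.

Short loops are rare. Let $\omega=2(15/16)^{d/2}$, and suppose $\lambda\ge1$. Two balls of radius $R$ whose centres are at least $R/2$ apart intersect inside a ball of radius $R\sqrt{15/16}$. A uniform step of length at most $R$ ends within $R/2$ of a given point with probability at most $2^{-d}$. Hence two such steps end in a given ball of radius $R$ with probability at most $\omega$. With $\delta=\lambda^3\omega$, which is exponentially small in $d$, we get

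$$A^2(x,y)\le\delta\ \text{ if }|x-y|\ge R/2,\qquad A^3\le\delta,\qquad A^4\le\delta.\tag{4}$$

Now replace the vertices by a Poisson process $\eta$ of intensity $\nu$. Run two independent branching processes for a fixed number $n$ of generations from uniform roots $x,y$, and let $D$ be the set of all their particles. Call the trees *clean* if all distances in $D$ are at least $R/2$ and only parents and children are adjacent. The expected number of offending pairs is $O(\lambda^{2n}(\omega+\lambda/N))$, so the trees are clean whp.

The trees can be coupled to $\eta$. Examine the particles of generations below $n$ in turn. In the part of each particle's ball not yet examined, let $\eta$ consist of its children there, and discard its other children with their descendants. Fill the unexamined part of $Q$ from a Poisson process $\eta'$ independent of the trees. Clean trees are then exactly the first $n$ generations of the clusters of $x$ and $y$ in $\eta\cup\{x,y\}$.

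Let $N_M$ count the points of $\eta$ in clusters of size at least $M$. Take $n=M$ and compute two moments by the Mecke formula [13]. This shows that $N_M/N-P(\tau\ge M)\to0$ in $L^2$, so Lemma 1 gives

$$\limsup\|N_M/N-\bar\theta\|_{L^2}\le3/\sqrt M.\tag{5}$$

Finally, compare with the branching process in $\mathbb R^d$, which has Poisson($\lambda$) offspring. Each of its first $M$ particles is outside $Q$ with probability at most $M\sigma d$. By Lemma 1,

$$G(\lambda)-3/\sqrt M-M^2\sigma d\le\bar\theta\le G(\lambda).\tag{6}$$

## 4 Results

### The Size of the Largest Cluster

The random graph formula has the following replacement.

**Theorem 1.** *If $d=o(\log N)$ and $\lambda\le e^{o(d)}$, then $L/N-\bar\theta\to0$.*

The upper bound is (5). The work lies in showing that the large clusters merge, and it is done in Section 5.

### The Critical Connectivity

To describe the highest dimensions, define for $\beta\ge0$ and $0<r\le1/6$

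$$z_\beta(x)=\int_0^1e^{-\beta(x-y)^2}dy,\qquad\psi_1(\beta)=\int_0^1\log z_\beta,\qquad\psi_2(\beta)=\log\int_0^1z_\beta,$$

$$I_j(r)=\sup_{\beta\ge0}\,[-\beta r-\psi_j(\beta)].$$

Each $\psi_j$ is smooth and strictly convex, and $-\psi_j'$ decreases from $1/6$ to $0$. So each $I_j$ is convex and decreases from $\infty$ to $0$. Jensen's inequality gives $I_2<I_1$ for $r<1/6$. Put

$$\kappa(\ell)=1-\frac{I_2(I_1^{-1}(\ell))}{\ell}>0\quad(\ell>0),\qquad\kappa(0)=\frac17 .$$

**Theorem 2.**

*(i) Let $t\to t_0\in[0,\infty)$, let $\alpha$ be fixed, and put*

$$\alpha_c=\exp\Big(-\frac{t_0}{\pi\sqrt e}\Big).$$

*If $\alpha\le\alpha_c$, then $L/N\to0$. If $\alpha>\alpha_c$, then $L\ge cN$ whp for some $c>0$. If $t_0=0$, then $L/N\to G(\alpha)$.*

*(ii) If $t\to\infty$ and $d=o(\log N)$, put $\alpha_c=e^{(b_1-b_0)t}$.*

*(iii) If $(\log N)/d\to\ell\in[0,\infty)$, put $\alpha_c=N^{\kappa(\ell)}$.*

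*In cases (ii) and (iii), for every fixed $\varepsilon>0$, we have $L/N\to0$ if $\alpha\le\alpha_c^{1-\varepsilon}$, and $L/N\to1$ if $\alpha\ge\alpha_c^{1+\varepsilon}$.*

Every sequence $d(N)\to\infty$ has a subsequence in one of the three cases. Hence $L/N\to G(\alpha)$ for all $\alpha$ if and only if $t\to0$.

The threshold first falls and then rises. In case (i) it is set by the vertices far from the walls, and corresponds to $\lambda=1$. As $t$ grows these vertices become a vanishing minority, and a macroscopic cluster has to wait until a typical vertex has neighbours.

*Proof of (i).* By Lemma 2 and monotonicity in $R$, we have $\lambda\to\alpha/\alpha_c$. Theorem 1 and (6) give the first and last claims.

Suppose $\alpha>\alpha_c$. For a large constant $K$ let

$$h(x)=\prod_ih_1(x_i),\qquad h_1(u)=\min\Big(1,\frac u{K\sigma},\frac{1-u}{K\sigma}\Big),$$

with $h_1=0$ outside $[0,1]$. We have $\int h_1^2=1-4K\sigma/3$ and $\int h_1'^2=2/(K\sigma)$. Therefore

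$$1\ge\frac{\int h_1(u)h_1(u+\xi)\,du}{\int h_1^2}\ge1-\frac{2\xi^2}{K\sigma}.$$

Multiply over the coordinates of a step of length at most $R$. This gives $\langle h,Ah\rangle\ge\lambda(1-2\sigma d/K)\langle h,h\rangle$. Since $\sigma d$ is bounded, we can fix $K$ so that this factor exceeds $1+\varepsilon$ for some $\varepsilon>0$, and $\int h^2d\mu$ is then bounded away from zero. By (2),

$$\varepsilon\int h^2d\mu\le\int v\,d\mu\le\lambda\bar\theta .$$

So $\bar\theta$ is bounded away from zero, and Theorem 1 applies. ∎

*Proof of (ii).* Take $\lambda=e^{at}$ with $a$ constant. Then (3) holds, because $t=o(d)$, and Lemma 2 gives $\log\alpha=(a-b_0+o(1))t$. By monotonicity it suffices to show that $\bar\theta\to0$ for $a<b_1$ and $\bar\theta\to1$ for $a>b_1$.

If $a<b_1$, then $w\to0$ in measure by Lemma 2, and $\theta\le w$.

If $a>b_1$, then $w\to\infty$ in measure. Fix $K\ge1$ and let $U=\{v\le K\}$. Outside $U$ we have $\theta\ge1/2$, so $A1_{U^c}\le2v$. Together with (2) this gives

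$$\int_Uw\,d\nu=\langle1_U,A1_U\rangle+\langle1_U,A1_{U^c}\rangle\le(1+3K)\,\nu(U).$$

This forces $\mu(U)\to0$. As $K$ is arbitrary, $\bar\theta\to1$. ∎

Case (iii) needs a different way of joining vertices. For a probability density $\rho$ on $[0,1]$ or $[0,1]^2$, write $\mathrm{Ent}(\rho)=(d/\log N)\int\rho\log\rho$. The next statement is proved in Section 5.

**Proposition 3.** *Let $\varphi$ be a probability density on $[0,1]^2$, depending on $N$, with marginals $\rho_0,\rho_1$. Suppose that $|\log\varphi|\le\beta$, where $\beta=O(1)$ and $d\beta^2=O(\log N)$. Suppose also that, for a fixed $\varepsilon>0$,*

$$\beta\Big(R^2-d\iint(x-y)^2\varphi\Big)\ge\varepsilon\log N,$$

*and that $\mathrm{Ent}(\varphi)-\mathrm{Ent}(\rho_0)$, $\mathrm{Ent}(\varphi)-\mathrm{Ent}(\rho_1)$ and $\mathrm{Ent}(\rho_0)$ are all at most $1-\varepsilon$. Then $L\ge N^{1-\mathrm{Ent}(\rho_0)-o(1)}$ whp. If $\rho_0\equiv1$, then $L/N\to1$.*

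*Proof of (iii).* Shift the interval to $[-\frac12,\frac12]$ for a moment, and put $g(x)=\sqrt{180}\,(\frac1{12}-x^2)$. The functions $g(x)$, $g(y)$ and $12xy$ are orthonormal with mean zero, and

$$h(x,y):=\sqrt{180}\,\big(\tfrac16-(x-y)^2\big)=g(x)+g(y)+\sqrt5\cdot12xy.\tag{7}$$

(The same covariances appear in [6, 7].) Hence $\psi_1''(0)=6/180$ and $\psi_2''(0)=7/180$. It follows that $I_2/I_1\to6/7$ as $r\to1/6$, so $\kappa$ is continuous at $0$.

Write $R^2=dr$. If $\beta$ is the maximiser in $I_j(r)$, then $I_j(r)=\int_0^\beta s\psi_j''(s)\,ds$. So whenever $dI_j(r)$ is of order $\log N$, we have $\beta=O(1)$, and $d\beta^2$ is of order $\log N$. Cramér's theorem for bounded variables, in its large or moderate deviation form, gives

$$\alpha=N\exp\big(-dI_2(r)+o(\log N)\big).\tag{8}$$

By (8), continuity and monotonicity, it suffices to show that the transition takes place at $dI_1(r)=(1+o(1))\log N$.

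Suppose $dI_1(r)=(1+\varepsilon)\log N$, with maximiser $\beta$. Then

$$w(x)\le Ne^{\beta dr}\prod_iz_\beta(x_i).$$

For uniform $x$, the logarithm of the right side has mean $-\varepsilon\log N$ and variance $O(\log N)$. So all but $o(N)$ vertices are isolated.

Suppose instead $dI_1(r)=(1-2\varepsilon)\log N$. Choose $r'<r$ with $dI_1(r')=(1-\varepsilon)\log N$, let $\beta$ be the maximiser at $r'$, and take

$$\varphi(x,y)=e^{-\beta(x-y)^2}/z_\beta(x).$$

Then $\rho_0\equiv1$, $\iint(x-y)^2\varphi=r'$, $\mathrm{Ent}(\varphi)=1-\varepsilon$ and $\mathrm{Ent}(\rho_1)\ge0$. Convexity of $I_1$ gives $\beta d(r-r')\ge\varepsilon\log N$. Proposition 3 yields $L/N\to1$. ∎

### The Largest Cluster at Infinite Dimension

When $d\gg\log N$ we can also find the size of the largest cluster below the threshold.

**Theorem 3.** *Let $d/\log N\to\infty$ and $\alpha=N^{\zeta+o(1)}$ with $0\le\zeta\le1/7$. Then*

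$$\frac{\log L}{\log N}\to1-\big(\sqrt{7(1-\zeta)}-\sqrt6\big)^2 .$$

*For any fixed $\alpha>0$ the limit is $2\sqrt{42}-12=0.961\ldots$*

*Proof.* Use the coordinates of (7). Put $s=\sqrt{2\log N/d}$ and $a=\sqrt{7(1-\zeta)}-\sqrt6$, so that $0\le a<0.2$. Define $u$ by requiring that $x\sim y$ if and only if $\sum_ih(x_i,y_i)\ge dsu$. By (8), $u\to a+\sqrt6$.

If $\chi$ is bounded with mean zero, then $E\exp\big(s\sum_i\chi(x_i,y_i)\big)=N^{E\chi^2+o(1)}$ for independent uniform $x,y$. We apply Markov's inequality twice.

First take $\chi=ag(x)$. The expected number of vertices with $\sum_ig(x_i)\ge dsa$ is at most $N^{1-a^2+o(1)}$.

Next take $\chi=h/\sqrt6-(1/\sqrt6-a)g(x)$, for which $E\chi^2=1+a^2$. If $x\sim y$ and $\sum_ig(x_i)<dsa$, then $s\sum_i\chi\ge2(1+a^2-o(1))\log N$. So the expected number of such pairs of vertices is also at most $N^{1-a^2+o(1)}$.

Hence whp at most $N^{1-a^2+o(1)}$ vertices have a neighbour.

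For the lower bound, fix a small $\varepsilon>0$ and take

$$\varphi=1+s\Big[(a+3\varepsilon)g(x)+\frac{1-\varepsilon}{\sqrt6}\big(g(y)+\sqrt5\cdot12xy\big)\Big],$$

with $\beta$ a large constant times $s$. Then $\iint h\varphi=s\,(u+(3-\sqrt6)\varepsilon+o(1))$, which gives the distance condition of Proposition 3. Also

$$\mathrm{Ent}(\rho_0)\to(a+3\varepsilon)^2,\qquad\mathrm{Ent}(\rho_1)\to\frac{(1-\varepsilon)^2}6,\qquad\mathrm{Ent}(\varphi)\to(a+3\varepsilon)^2+(1-\varepsilon)^2 .$$

The second limit exceeds the first, so the other conditions hold as well. Thus $L\ge N^{1-(a+3\varepsilon)^2-o(1)}$ whp. Let $\varepsilon\to0$. ∎

### Graph Bi-partitioning

In [3] the critical connectivity for bi-partitioning is the value at which the largest cluster reaches half of the vertices. With open boundaries it was observed to depend strongly on $N$. Theorem 2 shows that it tends to the random graph value $2\log2$ when $t\to0$. It equals $e^{(b_1-b_0+o(1))t}$ in case (ii) and $N^{\kappa(\ell)+o(1)}$ in case (iii).

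## 5 Construction of Paths

We join distant vertices by counting weighted paths. Second moment estimates for paths are classical in percolation [14]. We use the size-biased form, in which one path is planted and held fixed, following the idea of [15, 16].

**Lemma 4.** *Let $\eta$ be a Poisson process with finite non-atomic intensity, and let $f\ge0$ be a bounded function of $k$ points. Let $Z(\eta)$ be the sum of $f$ over ordered $k$-tuples of distinct points of $\eta$, and put $H(\gamma)=EZ(\eta\cup\gamma)$. For any set $\Gamma$ of $k$-tuples,*

$$P(\eta\text{ contains a tuple of }\Gamma)\ge\int_\Gamma f/H,$$

*where the integral is with respect to the $k$-fold intensity and $0/0=0$.*

*Proof.* The indicator of the event is at least the sum of $f(\gamma)/Z(\eta)$ over the tuples $\gamma\in\Gamma$ of $\eta$. By the Mecke formula this sum has mean $\int_\Gamma f(\gamma)\,E[1/Z(\eta\cup\gamma)]$. Apply Jensen's inequality. ∎

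To compute $H(\gamma)$, one assigns distinct points of $\gamma$ to some of the arguments of $f$, integrates over the other arguments, and sums over all assignments.

### Proof of Proposition 3

Let $\varphi,\rho_0,\rho_1$ also denote the $d$-fold product densities. Consider the Markov chain $\gamma_0,\gamma_1,\dots$ in which every consecutive pair, with the even index written first, has density $\varphi$. Its marginals alternate between $\rho_0$ and $\rho_1$.

In each coordinate, the one-step density is within a factor $e^{3\beta}$ of the marginal to which it leads. By Doeblin's contraction argument, the ratio of the $j$-step density to the marginal differs from 1 by at most

$$2e^{3\beta}(1-e^{-3\beta})^j\le C\beta^2e^{-cj}\qquad(j\ge2).$$

Since $d\beta^2=O(\log N)$, the ratio in $d$ dimensions is uniformly $1+o(1)$ for $j\ge T:=\lceil(\log\log N)^2\rceil$.

Call a step *good* if its ends are adjacent and its forward and backward transition densities are both at most $N^{1-\varepsilon/2}$. Each of the quantities $\beta|x-y|^2$, $\log(\varphi/\rho_0)$ and $\log(\varphi/\rho_1)$ has variance $O(\log N)$, and its mean is at least $\frac\varepsilon2\log N$ below the permitted value. So a step fails to be good with probability $O(1/\log N)$. With $k=\lceil8/\varepsilon\rceil T$, the first $2k$ steps are all good whp.

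Fix $\gamma_0=x$ and $\gamma_{2k}=y$ with $\rho_0(y)\ge1/N$. Apply Lemma 4 with intensity $\nu/2$. For $f(\gamma_1,\dots,\gamma_{2k-1})$ take the product of the $2k$ transition densities, restricted to good steps and multiplied by $(2/N)^{2k-1}/\rho_0(y)$.

A term of $H$ with $r$ assigned points equals $(2/N)^r/\rho_0(y)$ times a product of $r+1$ multi-step densities, each restricted to good steps. Each of these densities is at most $N^{1-\varepsilon/2}$ in either direction, because its last step is. The term with $r=0$ is at most $1+o(1)$. For $r\ge1$ there are two cases.

- Some piece has at least $T$ steps. Bound it by twice the marginal at its end, and reverse all later pieces. This carries the marginal to $y$, where it cancels $1/\rho_0(y)$. The term is at most $2^{r+1}N^{-\varepsilon r/2}$.
- All pieces are shorter than $T$. Then $r+1>16/\varepsilon$, and the term is at most $2^rN^{2-\varepsilon(r+1)/2}\le2^rN^{-\varepsilon r/4}$.

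There are at most $(2k)^{2r}$ terms for each $r$, so $H\le1+o(1)$ uniformly.

Now average over independent $x,y$ with density $\rho_0$. The average of $\int f$ is the probability that all steps are good, and the condition $\rho_0(y)\ge1/N$ removes at most $1/N$ from it. So $x$ and $y$ are joined whp. The same holds with $N-2$ uniform points in place of the Poisson process, since whp they contain such a process.

Finally, fix $0<\varepsilon'<\varepsilon$. Give a vertex at $x$ the weight $\rho_0(x)$ if this is at most $N^{\mathrm{Ent}(\rho_0)+\varepsilon'}$, and weight zero otherwise. By Chebyshev's inequality the truncation removes mass $o(1)$, and the total weight is $(1+o(1))N$. The sum of the products of weights over pairs in different clusters has mean $o(N^2)$. So one cluster carries weight $(1-o(1))N$. Both claims follow. ∎

### Proof of Theorem 1

We may assume $\lambda\ge1$, by monotonicity. We may also work with the Poisson process. Indeed, whp the $N$ vertices lie between Poisson processes of mean $N\pm N^{2/3}$. The two corresponding branching processes agree for $M$ generations with probability $1-O(\lambda^MN^{-1/3})$, so by Lemma 1 their values of $\bar\theta$ differ by $o(1)$.

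By (5), and after passing to a subsequence, we may assume $\bar\theta\ge c>0$. Steps 1–4 treat the case $\sigma\ge d^{-9}$, in which $\log N\le d^2$. Step 5 treats the rest.

**Step 1: the chain.** Put

$$q=\theta/v,\qquad W=\int\theta v\,d\nu\le N^2,\qquad F_j=A(qA)^{j-1}.$$

Consider the Markov chain with density $A(x,y)\theta(y)/v(x)$ with respect to $\nu$. It is reversible with stationary density $\theta v/W$, and its $j$-step density is $F_j(x,y)\theta(y)/v(x)$. Appendix B shows that for some $T\le d^C$, uniformly in $x$ and $y$,

$$F_j(x,y)=(1+o(1))\,v(x)v(y)/W\qquad(j\ge T).\tag{9}$$

The operator $S=\sqrt q\,A\sqrt q$ fixes the positive function $\sqrt{\theta v}$, so $\|S\|=1$ by Schur's test. For $j\ge4$ we have $F_j(x,y)=\langle u_x,S^{j-4}u_y\rangle$, where $u_x=\sqrt q\,F_2(x,\cdot)$ and $\|u_x\|^2=F_4(x,x)$. As $q\le1$, (4) gives

$$F_j(x,y)\le\delta\qquad\text{if }j\ge3,\text{ or if }j=2\text{ and }|x-y|\ge R/2.\tag{10}$$

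**Step 2: the end points.** Grow the two trees of Section 3 for $n$ generations, and let $\mathcal X,\mathcal Y$ be their last generations. A set used as an argument of a function denotes the sum over its elements.

Given $\mathcal X$, the first tree dies out with probability $e^{-v(\mathcal X)}$. By Lemma 1, for fixed $K\ge1$,

$$P(\mathcal X\ne\emptyset,\ v(\mathcal X)<K)\le3e^K/\sqrt n .$$

Let $\mathcal E$ be the event that the trees are clean, $|D|\le d\lambda^n$, and $v(\mathcal X),v(\mathcal Y)\ge K$. Then $P(\mathcal E)\ge\bar\theta^2-6e^K/\sqrt n-o(1)$.

Set $m=\lceil\log^2N\rceil$ and $k=\lceil10\,mT\log N\rceil$, so that $k$ is bounded by a power of $d$. On $\mathcal E$ define

$$f(\gamma)=\frac W{v(\mathcal X)v(\mathcal Y)}\,A(\mathcal X,\gamma_1)q(\gamma_1)A(\gamma_1,\gamma_2)\cdots q(\gamma_k)A(\gamma_k,\mathcal Y).$$

By (9), $f$ is $1+o(1)$ times the density of a bridge of the chain. The end points $\gamma_0\in\mathcal X$ and $\gamma_{k+1}\in\mathcal Y$ of this bridge are chosen with probabilities proportional to $v$.

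**Step 3: typical paths.** Let $\Gamma$ consist of the paths with the following two properties.

(a) For $1\le i\le k$, the point $\gamma_i$ is at least $R/2$ from $\gamma_{i\pm1}$ and is adjacent to no other point of $\gamma$ or $D$.

(b) The product of $q$ over any $2mT$ consecutive points of $\gamma$ is at most $e^{-c'm}$, where $c'>0$ depends only on $c$.

We claim that $E[1_{\mathcal E}\int_{\Gamma^c}f]\to0$.

For (b), the set $\{\theta\ge c/2\}$ has volume at least $c/2$. Its stationary probability is at least as large, because $\theta v$ is an increasing function of $\theta$. On this set $q\le1-c/4$, by (2). A stretch of $2mT$ points contains $m$ times that are spaced $T$ apart and lie at least $T$ from both ends. By (9), at each of these times the bridge is in the set with conditional probability at least $c/3$. Chernoff's bound and a union bound over the stretches prove (b).

Each violation of (a) involves at most two indices $i\le j$ in $[1,k]$. One of the intervals $[0,i]$, $[i,j]$, $[j,k+1]$ is longer than $T$. Applying (9) across it replaces the bridge by independent chains started from $\mathcal X$ and $\mathcal Y$, at the cost of a factor $1+o(1)$. For such a chain, since $\theta\le\lambda q$ and $\theta\le1$,

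$$P(\gamma_j\sim z\mid\gamma_i)\le\frac{\lambda F_{j-i+1}(\gamma_i,z)}{v(\gamma_i)},\qquad P\big(|\gamma_{i+1}-\gamma_i|<\tfrac R2\,\big|\,\gamma_i\big)\le\frac{\lambda2^{-d}}{v(\gamma_i)} .$$

We use the first bound in two situations:

- $z=\gamma_i$ and $j\ge i+2$;
- $i=0$, and $z$ is a point of $D$ or of the other chain, at distance at least $R/2$ from $\gamma_0$.

In the second situation the distance condition holds for $z\in D\setminus\{\gamma_0\}$ because the trees are clean. For a point of the other chain it holds unless that point is adjacent to $\gamma_0\in D$, a violation that is already counted. By (10), all these bounds are at most $\lambda\delta/v(\gamma_i)$.

For $i\ge1$, the mean of $1/v(\gamma_i)$ given the trees is $\int F_i(\mathcal X,\cdot)\,q\,d\nu/v(\mathcal X)$. The intensity of $\mathcal X$ is at most $\lambda^n\mu$, and $v(\mathcal X)\ge1$ on $\mathcal E$. So the average of this mean over $\mathcal E$ is at most

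$$\lambda^nN^{-1}\langle\sqrt q\,w,\,S^{i-1}\sqrt q\rangle\le\lambda^{n+1}.$$

For $i=0$ it is at most $E|\mathcal X|\le\lambda^n$. Summing over all violations gives $O(k^2d\lambda^{2n+2}\delta)\to0$, which proves the claim.

**Step 4: the bound on $H$.** We have

$$H(\gamma)=\frac W{v(\mathcal X)v(\mathcal Y)}\sum F_{j_0}(\mathcal X,y_1)q(y_1)F_{j_1}(y_1,y_2)\cdots q(y_r)F_{j_r}(y_r,\mathcal Y).$$

The sum runs over $r\ge0$, over distinct points $y_1,\dots,y_r$ of $\gamma$, and over positive durations with $j_0+\dots+j_r=k+1$.

Let $\gamma\in\Gamma$. By (a), a factor of duration 1 equals 1 between consecutive points of the path and vanishes otherwise. Call the other factors *jumps*. By (a) and (10), each jump is at most $|D|\delta$ when $r\ge1$. Between jumps the sequence runs monotonically along $\gamma$, because its points are distinct.

A sequence is therefore determined by the length of its first run and, for each jump, by its duration, its landing point and the end of the next run. So the sequences with $J$ jumps contribute at most $(k+1)\Delta^J$ to the sum, where

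$$\Delta=(k+1)^3|D|\delta\le e^{-c''d}.$$

First consider the terms in which all durations are less than $T$. Those with $J\ge\log N$ contribute at most $2N^2(k+1)\Delta^{\log N}=o(1)$ to $H$. If $J<\log N$, the jumps take less than $T\log N$ steps in total, so some run contains $2mT$ points. By (b), these terms contribute at most $2N^2(k+1)e^{-c'm}=o(1)$.

In every other term, apply (9) to the first factor of duration at least $T$. That duration is determined by the others, so the sum factorises. These terms contribute at most

$$(1+o(1))\Big(1+\frac{\Sigma_{\mathcal X}}{v(\mathcal X)}\Big)\Big(1+\frac{\Sigma_{\mathcal Y}}{v(\mathcal Y)}\Big),$$

where

$$\Sigma_{\mathcal X}=\sum_{r\ge1}\sum F_{j_0}(\mathcal X,y_1)q(y_1)\cdots F_{j_{r-1}}(y_{r-1},y_r)\,\theta(y_r),$$

with durations at most $k$, and $\Sigma_{\mathcal Y}$ is defined from the other end.

The sequences with a jump contribute at most $2(k+1)\Delta=o(1)$ to $\Sigma_{\mathcal X}$. The others follow $\gamma$ from its start. Since $\theta\le2(1-q)$ by (2), their contribution telescopes:

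$$\sum_r\theta(\gamma_r)\prod_{i<r}q(\gamma_i)\le2 .$$

Hence $H\le(1+3/K)^2+o(1)$ on $\Gamma$.

Apply Lemma 4 to $\eta'$, given the trees. By (a), a path of $\Gamma$ avoids the examined balls. If it lies in $\eta'$, it therefore lies in $\eta$ and joins the roots $x$ and $y$. Thus

$$P(x\leftrightarrow y)\ge(1+3/K)^{-2}P(\mathcal E)-o(1).$$

Letting $N$, then $n$, then $K$ tend to infinity gives $P(x\leftrightarrow y)\ge\bar\theta^2-o(1)$.

By the Mecke formula, the expected number of ordered connected pairs is $N^2P(x\leftrightarrow y)$. The number of such pairs is at most $LN_M+M|\eta|$. So $E[LN_M]\ge(\bar\theta^2-o(1))N^2$. Combine this with $L\le N_M+M$ and (5), and let $M\to\infty$. We obtain $L/N-\bar\theta\to0$.

**Step 5: the case $\sigma<d^{-9}$.** Here $\bar\theta=G(\lambda)+o(1)$ by (6). We use a block argument of the kind used in fixed dimension [17].

Let $s=d^3\sigma$, and consider the cubes $Q_z=z+[0,s]^d$, which contain $N'=Ns^d$ points on average. After rescaling, each cube has the same $\lambda$ and has $\sigma=d^{-3}$, so Steps 1–4 apply to it. By (5) and (6), whp its largest cluster $C_z$ has $(G(\lambda)+o(1))N'$ points. Moreover, $C_z$ contains all but $(3/\sqrt M+o(1))N'$ of the points of $Q_z$ that lie in clusters of size at least $M$ there.

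Suppose $z'$ differs from $z$ by at most $cs/4$ in one coordinate. Whp at most $(c/4+o(1))N'$ points of $C_z$ lie outside $Q_{z'}$ or within $MR$ of its boundary. Every other point of $C_z$ lies in a cluster of size at least $M$ in $Q_{z'}$. Taking $M$ large shows that $C_z$ meets $C_{z'}$ whp.

Now choose $z,z'$ independently and uniformly in $[0,1-s]^d$. Since $ds\to0$, whp $|z_i-z_i'|>s$ for all $i$. Move the first $\lfloor d/2\rfloor$ coordinates from $z$ to $z'$ one after another, in increments between $cs/8$ and $cs/4$. Separately, do the same with the remaining coordinates. The two motions index a two-dimensional rectangular array of cubes. Whp its sides have comparable lengths, and $Q_z$ and $Q_{z'}$ are at opposite corners.

Call a bond of the array open if the largest clusters of its two cubes meet. Cubes more than $16/c+2$ positions apart in either direction are disjoint. So the bonds have a fixed range of dependence, and each is open with probability tending to one. By [18], such a process dominates independent percolation with density tending to one. The number of self-avoiding dual paths of length $j$ that separate the two corners is $O(j3^j)$. Hence the corners are joined whp, and so are $C_z$ and $C_{z'}$.

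Finally, integrate over $z'$. Each vertex lies in $Q_{z'}$ for a set of $z'$ of volume at most $s^d$. So whp the cluster containing $C_z$ has at least $(1-s)^d(G(\lambda)-o(1))N=(\bar\theta-o(1))N$ vertices. With (5), this completes the proof. ∎

## 6 Summary

We have determined the critical connectivity of the RGG in the box for all joint limits of $N$ and $d$. The random graph law holds precisely when $dN^{-1/d}\to0$. Beyond this range the threshold first drops to $\exp(-t/(\pi\sqrt e))$. It then grows like $e^{(b_1-b_0)t}$, and finally becomes a power of $N$ whose exponent tends to $1/7$. The limits of large size and large dimension therefore do not commute.

Where the threshold diverges, we have found only the leading order of $\log\alpha_c$. The width of the transition there remains open. We have not treated continuous boundary conditions, and we do not refine the expansion of [5] at fixed $d$.

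## Appendix A: Derivation of the Expected Degree

We prove Lemma 2. We have $w(x)/\lambda=P(x+\xi\in Q)$, where $\xi$ is uniform in the ball of radius $\sigma\sqrt d$. Couple $\xi$ with a standard Gaussian vector $Y$ pointing in the same direction. For fixed $\varepsilon>0$,

$$(1-\varepsilon)\sigma|Y|\le|\xi|\le(1+\varepsilon)\sigma|Y|$$

except with probability at most $e^{-c_\varepsilon d}$. Put $\Pi_s(x)=P(x+sY\in Q)$. Since $Q$ is convex and contains $x$,

$$\Pi_{(1+\varepsilon)\sigma}(x)-e^{-c_\varepsilon d}\le w(x)/\lambda\le\Pi_{(1-\varepsilon)\sigma}(x)+e^{-c_\varepsilon d}.$$

The function $\Pi_s$ is the product of the factors $\Phi(x_i/s)+\Phi((1-x_i)/s)-1$. Each factor is symmetric about $1/2$, and on $[0,1/2]$ it equals $\Phi(x_i/s)+O(e^{-1/(8s^2)})$. Hence, as $s\to0$,

$$\log\int\Pi_s\,d\mu=-(2+o(1))\,sd\int_0^\infty(1-\Phi),\qquad\int\log\Pi_s\,d\mu=(2+o(1))\,sd\int_0^\infty\log\Phi .$$

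The variance of $\log\Pi_s$ under $\mu$ is $O(sd)$, so $\log\Pi_s$ is concentrated when $sd\to\infty$. As $\sigma d=o(d)$, the terms $e^{-c_\varepsilon d}$ are negligible. Let $\varepsilon\to0$ and substitute $\sigma d=(1+o(1))\,t/\sqrt{2\pi e}$. ∎

## Appendix B: Derivation of the Mixing Estimate

We prove (9) under the assumptions of Step 1. The method is the conductance argument of Lovász and Simonovits [19]. It applies because the survival probability is log-concave.

**Log-concavity.** Convolution preserves log-concavity [20], and $u\mapsto\log(1-\exp(-e^u))$ is concave and increasing. So the iterates of (1), extended by zero outside $Q$, are log-concave. Therefore so are $\theta$, $v$ and the stationary measure $\pi=\theta v\nu/W$.

**A lower bound on $\theta$.** The set $U=\{\theta\ge c/2\}$ has volume at least $c/2$. For $x\in Q$, every point of $(1-\sigma)x+\sigma U$ is adjacent to $x$, and there $\theta\ge\theta(x)^{1-\sigma}c/2$. By (2),

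$$(1+\lambda)\theta(x)\ge v(x)\ge N\sigma^d(c/2)^2\,\theta(x)^{1-\sigma}.$$

Since $N\sigma^d\ge\lambda(2\pi e)^{-d/2}$, it follows that $\Lambda:=\sup\log(1/\theta)\le Cd/\sigma\le Cd^{10}$.

**Overlap of nearby steps.** Let $\varepsilon=1/(2d+2\Lambda)$. Contract the ball around $x$ by the factor $1-\varepsilon$. This keeps points of $Q$ inside $Q$, and by log-concavity it lowers $\theta$ by at most a factor $e^{-\varepsilon\Lambda}$. So a step from $x$ has length at most $(1-\varepsilon)R$ with probability at least $(1-\varepsilon)^de^{-\varepsilon\Lambda}\ge1/2$.

If $|x-x'|\le\varepsilon R$, the steps from $x$ and $x'$ therefore both give mass at least $1/2$ to the intersection of the two balls. On that set both laws are proportional to $\theta\nu$. Their total variation distance is thus at most $1/2$. The same is then true of the two-step kernel, which we call $P$.

**Conductance.** We use the following inequality [19]. If $\pi$ is log-concave on a convex body of diameter $\sqrt d$, and the body is partitioned into $U_1,U_2,U_3$ with $U_1$ and $U_2$ at distance at least $r$, then

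$$\pi(U_3)\ge\frac{2r}{\sqrt d}\min\big(\pi(U_1),\pi(U_2)\big).$$

Given a set $V$, let $U_1\subset V$ and $U_2\subset V^c$ consist of the points from which $P$ changes side with probability less than $1/4$. By the overlap bound these sets are at least $\varepsilon R$ apart. The stationary flow from $V$ to $V^c$ is at least $\pi(U_3)/8$.

Either $U_3$ contains half the mass of $V$ or of $V^c$, or $U_1$ and $U_2$ each contain half the mass of their own side. In the second case we use the inequality above. In both cases the flow is at least $(\varepsilon\sigma/8)\min(\pi(V),\pi(V^c))$.

The spectral gap of a reversible chain is at least one eighth of the square of its conductance [21]. As $P$ is non-negative definite, the one-step chain contracts mean-zero functions in $L^2(\pi)$ by a factor $1-d^{-C}$.

Finally, the one-step density with respect to $\pi$ is at most $W/\inf v^2\le N^2e^{2\Lambda}$. Using this bound for the first and last steps gives

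$$\Big|\frac{WF_{j+2}(x,y)}{v(x)v(y)}-1\Big|\le N^4e^{4\Lambda}(1-d^{-C})^j .$$

Both $\log N$ and $\Lambda$ are bounded by powers of $d$, so (9) holds with $T$ a power of $d$. ∎
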